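\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\ZB}{\mathbf{Z}}
\DeclareMathOperator{\CB}{\mathbf{C}}
\DeclareMathOperator{\OB}{\mathbf{O}}
\DeclareMathOperator{\NB}{\mathbf{N}}
\DeclareMathOperator{\Sub}{\mathbf{Sub}}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\snor}{\mathrel{{\triangleleft}{\triangleleft}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
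\newtheorem*{conUn}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Picky elements and abelian Sylow subgroups]{Picky elements and character correspondences in groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Moretó's strong picky conjecture, at every prime $p$, for all finite groups with abelian Sylow $p$-subgroups. When the subnormalizer subset is a subgroup, we also obtain the strong subnormalizer conjecture for these groups and, if $p$ is odd, for a larger class containing the $p$-solvable groups. Along the way, we reduce the strong picky conjecture at odd primes to a condition on simple groups.
\end{abstract}

\maketitle

\section{Introduction}

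Alperin regarded the determination of character values from $p$-local subgroups as the main problem of block theory. Moretó \cite{Mor} has recently turned this problem into a series of precise conjectures. Fix a finite group $G$ and a prime $p$. For $x \in G$, let $\Irr^x(G)$ consist of the $\chi \in \Irr(G)$ with $\chi(x) \neq 0$. A $p$-element is \emph{picky} when just one Sylow $p$-subgroup contains it. The first of the conjectures is \cite[Conjecture A]{Mor}.

\begin{conUn}[Picky conjecture]
If $P \in \Syl_p(G)$ and $x \in P$ is picky, then some bijection
\[ f : \Irr^x(G) \to \Irr^x(\NB_G(P)) \]
satisfies $f(\chi)(1)_p = \chi(1)_p$ and $\mathbb{Q}(f(\chi)(x)) = \mathbb{Q}(\chi(x))$ for all $\chi$.
\end{conUn}

The \emph{strong} form asks for $f(\chi)(x) = \pm\chi(x)$, and the \emph{global} form asks for one bijection that serves all the picky elements of $P$. Whenever picky elements exist, each form implies the McKay conjecture for $G$, now a theorem of Cabanes and Späth \cite{CS}.

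The strong form is known for $p$-solvable groups with $p$ odd \cite{MNR}, for symmetric groups \cite{MM} and, by work of Rizo, for cyclic Sylow subgroups (see \cite[Section 2]{MSF}). Sporadic simple groups, which were checked by Breuer, and simple groups with TI Sylow subgroups are discussed in \cite{Mor}. Malle and Schaeffer Fry \cite{MSF} proved the conjecture for quasisimple groups of Lie type in non-defining characteristic, and its strong form under further assumptions.

Some restriction on $G$ is unavoidable. The strong form fails for $\mathrm{PSU}_3(q)$ in defining characteristic \cite[Section 3]{Mor}, and Rossi has announced a counterexample to the picky conjecture itself (see the introduction of \cite{MSF}). The Sylow subgroups in these examples are non-abelian. Our main result settles the abelian case, in the strong and global form.

\begin{thmA}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$, and suppose that the set $X$ of picky elements of $G$ lying in $P$ is non-empty. Then, there are a bijection
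\[ f : \Irr_{p'}(G) \to \Irr(\NB_G(P)) \]
and signs $\epsilon_\chi$ such that $f(\chi)(x) = \epsilon_\chi \chi(x)$ for all $x \in X$. The domain and range of $f$ are $\Irr^x(G)$ and $\Irr^x(\NB_G(P))$ for every $x \in X$, so the strong global picky conjecture holds for $G$.
\end{thmA}

For an arbitrary $p$-element $x$, put $S_G(x) = \{y \in G \mid \langle x \rangle \snor \langle x, y \rangle\}$ and $\Sub_G(x) = \langle S_G(x) \rangle$. The \emph{subnormalizer conjecture} \cite[Conjecture B]{Mor} is the statement above with $\Sub_G(x)$ in place of $\NB_G(P)$; the two subgroups coincide when $x$ is picky. Souza \cite[Theorem A]{Sou} proved its strong form for $p$-solvable groups with $p$ odd, assuming that $\langle x \rangle \snor \Sub_G(x)$ or, equivalently, that $S_G(x)$ is a subgroup. Our method takes this result beyond $p$-solvable groups. We say that $G$ has property (Ab) if one of the following holds:
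\begin{itemize}
\item the Sylow $p$-subgroups of $G$ are abelian; or
\item $p$ is odd, and every almost simple group involved in $G$ whose socle has order divisible by $p$ has abelian Sylow $p$-subgroups.
\end{itemize}
This property passes to subgroups and quotients. For odd $p$, it holds whenever $G$ has a $p$-solvable normal subgroup whose quotient has abelian Sylow $p$-subgroups.

\begin{thmB}
Suppose that $G$ has property \textup{(Ab)}, and let $x \in G$ be a $p$-element with $\langle x \rangle \snor \Sub_G(x)$. Then, there are a bijection
\[ f : \Irr^x(G) \to \Irr^x(\Sub_G(x)) \]
and signs $\epsilon_\chi$ with $f(\chi)(1)_p = \chi(1)_p$ and $f(\chi)(x) = \epsilon_\chi\chi(x)$.
\end{thmB}

Both theorems come from a reduction to simple groups. In Definition \ref{def:ind}, we add a requirement on traces to the inductive McKay condition of Isaacs, Malle and Navarro \cite{IMN}. For odd primes, the reduction needs no assumption on the Sylow subgroups.

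\begin{thmC}
Let $p$ be odd. If every non-abelian simple group of order divisible by $p$ involved in $G$ satisfies the inductive picky condition, then the strong global picky conjecture holds for $G$.
\end{thmC}

Our treatment of Clifford theory and of chief factors of $p'$-order is modelled on \cite{MNR} and \cite{Sou}, with an additional argument for $p = 2$. The treatment of non-abelian chief factors is modelled on \cite{IMN} and \cite{Sp}. For simple groups with abelian Sylow subgroups, we then have to control values, automorphisms and Clifford theory with one bijection. This is done in Section \ref{sec:simple}, which relies on the classification of finite simple groups and on the verification of the inductive McKay condition.

\section{Preliminary results}

We use the notation of \cite{Is} and \cite{Nav}. For $X \subseteq G$, let $\Irr^X(G)$ be the union of the sets $\Irr^x(G)$ with $x \in X$. Suppose that $Z \unlhd G$, that $\lambda \in \Irr(Z)$ is $G$-invariant, that $Z \leq U \leq G$ and that $X \subseteq U$. We write
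\[ G \sim_{X,\lambda} U \]
if there are a bijection $f : \Irr^X(G \mid \lambda) \to \Irr^X(U \mid \lambda)$ and signs $\epsilon_\chi$ such that $f(\chi)(1)_p = \chi(1)_p$ and $f(\chi)(x) = \epsilon_\chi \chi(x)$ for all $x \in X$. This relation is transitive, and it persists when $X$ is replaced by a subset.

A \emph{configuration} is a triple $(G, H, Z)$ with $Z \unlhd G$ and $Z \leq H \leq G$. We let $X(G,H,Z)$ be the set of $x \in H$ such that $xZ \in \OB_p(H/Z)$ and $x$ fixes only one right coset of $H$ in $G$. Such an $x$ acts on the cosets as a $p$-element. The configuration is \emph{good} if $G \sim_{X,\lambda} H$ for $X = X(G,H,Z)$ and every $G$-invariant $\lambda \in \Irr(Z)$.

\begin{lem}\label{lem:basic}
Let $(G,H,Z)$ be a configuration and let $x \in X(G,H,Z)$.
\begin{enumerate}[\upshape (i)]
\item The index $|G:H|$ is prime to $p$. If $x \in U \leq H$, then $\NB_G(U) \leq H$.
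\item If $Z \leq T \leq G$ and $x \in T$, then $x \in X(T, T \cap H, Z)$.
\item If $H \leq M \leq G$, then $x$ fixes only one coset of $M$. In particular, $x \in X(G, LH, L)$ whenever $Z \leq L \unlhd G$.
\end{enumerate}
Moreover, if $P \in \Syl_p(G)$, then $X(G, \NB_G(P), 1)$ is the set of picky elements in $P$; and if $y$ is a $p$-element with $\langle y \rangle \snor \Sub_G(y)$, then $y \in X(G, \Sub_G(y), 1)$.
\end{lem}

\begin{proof}
Counting fixed points gives $|G:H| \equiv 1 \pmod p$. If $x^g \in H$, then $x$ fixes $Hg^{-1}$, so $g \in H$. This proves (i), and (ii) is clear. If $x$ fixes $Mg$, then it fixes one of the $|M:H|$ cosets of $H$ inside $Mg$. Hence $H \subseteq Mg$, which gives (iii).

The claim about $\NB_G(P)$ is a restatement of the definition. Finally, let $U = \Sub_G(y)$. Then $y \in \OB_p(U)$, and $U$ contains the normalizer of each Sylow $p$-subgroup of $G$ containing $y$. If $y \in U^g$, then $y \in P^g$ for some $P \in \Syl_p(U) \subseteq \Syl_p(G)$. Thus $P^g \leq U$, so $g \in \NB_G(P)U$. Since $y \in P$, this gives $g \in U$.
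\end{proof}

\begin{lem}\label{lem:central}
A configuration $(G,H,Z)$ is good provided that all configurations $(G^*,H^*,Z^*)$ with $Z^* \leq \ZB(G^*)$ and $(G^*/Z^*, H^*/Z^*) \cong (G/Z,H/Z)$ are good.
\end{lem}

\begin{proof}
Let $\lambda \in \Irr(Z)$ be $G$-invariant. By the proof of \cite[Theorem 11.28]{Is}, there is a finite central extension $\widehat G$ of $G$, with kernel $E$, in which the preimage of $Z$ is $Z_0 \times E$ with $Z_0 \unlhd \widehat G$, and $\lambda$, viewed on $Z_0$, extends to some $\tau \in \Irr(\widehat G)$. For $Z \leq U \leq G$ with preimage $\widehat U$, put $U^* = \widehat U/Z_0$. Let $\lambda^* \in \Irr(Z^*)$ be the complex conjugate of the character of $E$ under $\tau$.

By Gallagher's theorem, $\beta \mapsto \beta\tau$ is a bijection $\Irr(U^* \mid \lambda^*) \to \Irr(U \mid \lambda)$. The sets $X = X(G,H,Z)$ and $X^* = X(G^*,H^*,Z^*)$ have the same preimage in $\widehat G$, and $\tau$ does not vanish identically on any coset of $Z_0$ \cite[Lemma 8.14]{Is}. Thus $\beta\tau$ vanishes on $X$ exactly when $\beta$ vanishes on $X^*$. So $G^* \sim_{X^*,\lambda^*} H^*$ implies $G \sim_{X,\lambda} H$.
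\end{proof}

If $L \unlhd G$, $\xi \in \Irr(L)$ and $\psi \in \Irr(G_\xi \mid \xi)$, then
\begin{equation}\label{eq:ind}
\psi^G(y) = \sum_g \psi(gyg^{-1}),
\end{equation}
where $g$ runs over representatives of the cosets $G_\xi g$ for which $y$ fixes $\xi^g$. In particular, each $\chi \in \Irr^y(G)$ lies over a $y$-invariant character of $L$ over which its Clifford correspondent is non-zero at $y$.

\begin{lem}\label{lem:clifford}
Let $(G,H,Z)$ be a configuration, let $X = X(G,H,Z)$, let $\lambda \in \Irr(Z)$ be $G$-invariant and let $Z \leq L \unlhd G$. If $(T, L(T \cap H), L)$ is good whenever $L \leq T \leq G$, then $G \sim_{X,\lambda} LH$.
\end{lem}

\begin{proof}
Put $M = LH$, and let $\Xi$ be the $H$-stable set of characters in $\Irr(L \mid \lambda)$ that are fixed by some element of $X$. By \eqref{eq:ind}, each member of $\Irr^X(G \mid \lambda)$ or $\Irr^X(M \mid \lambda)$ lies over a member of $\Xi$. Fix $\xi \in \Xi$, and put $T = G_\xi$ and $U = M_\xi = L(T \cap H)$.

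We claim that $\xi^g \in \Xi$ forces $g \in TH$. As $T$ meets $X$, every $T$-orbit on the cosets of $H$, other than the orbit of $H$, has length divisible by $p$. The orbit of $Hg^{-1}$ has length $|T^g : T^g \cap H|$, which is prime to $p$ by Lemma \ref{lem:basic} because $T^g$ meets $X$. So $g^{-1} \in HT$, as claimed.

Hence $G$-conjugacy and $M$-conjugacy agree on $\Xi$, and it suffices to work over $\xi$. Let $y \in X$. By the claim, the elements $g$ in \eqref{eq:ind} can be chosen in $H$, and the same elements then compute induction from $U$ to $M$ at $y$. Each $gyg^{-1}$ lies in $X \cap T$, which is contained in $X_T = X(T,U,L)$ by Lemma \ref{lem:basic}. So characters over $\xi$ that vanish on $X_T$ induce to characters vanishing on $X$. If $f$ realizes $T \sim_{X_T,\xi} U$, then $f(\psi)^M(y) = \epsilon_\psi \psi^G(y)$ for all $y \in X$. Finally, $|G:T|_p = |M:U|_p$, since $|G:M|$ and $|T:U|$ are prime to $p$. Therefore $\psi^G \mapsto f(\psi)^M$ restricts to the required bijection.
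\end{proof}

For projective representations \emph{associated with} an invariant character of a normal subgroup, we refer to \cite[Chapter 5]{Nav}.

\begin{lem}\label{lem:glue}
Let $G = KH$ with $K \unlhd G$, let $D = K \cap H$, let $Z \leq H \cap \ZB(G)$ and let $X \subseteq H$ be $H$-stable. Let $\theta \mapsto \theta'$ be an $H$-equivariant bijection between $H$-stable sets $\Theta \subseteq \Irr(K)$ and $\Theta' \subseteq \Irr(D)$, with $\theta(1)_p = \theta'(1)_p$. Assume the following.
\begin{enumerate}[\upshape (i)]
\item Each member of $\Irr^X(G)$ lies over a member of $\Theta$, and each member of $\Irr^X(H)$ lies over a member of $\Theta'$.
\item For each $\theta \in \Theta$, there are projective representations $\cP$ of $G_\theta$ and $\cP'$ of $H_\theta$, associated with $\theta$ and $\theta'$, which have the same factor set on $H_\theta$ and the same scalars on $Z$. Also, there is a sign $\epsilon$ with $\tr \cP(y) = \epsilon \tr \cP'(y)$ for all $y \in X \cap H_\theta$.
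\end{enumerate}
Then, $G \sim_{X,\lambda} H$ for all $\lambda \in \Irr(Z)$.
\end{lem}

\begin{proof}
Let $\mathcal Q$ run over the irreducible projective representations of $G_\theta/K \cong H_\theta/D$ with factor set inverse to that of $\cP$. By Clifford theory, sending $\psi = \tr(\cP \otimes \mathcal Q)$ to $\psi' = \tr(\cP' \otimes \mathcal Q)$ gives a bijection $\Irr(G_\theta \mid \theta) \to \Irr(H_\theta \mid \theta')$. It preserves $p$-parts of degrees and the underlying character of $Z$, and $\psi = \epsilon\psi'$ on $X \cap H_\theta$. Since $G = G_\theta H$, we have $(\psi^G)_H = (\psi_{H_\theta})^H$. So $\psi^G = \epsilon(\psi')^H$ on $X$, and the maps $\psi^G \mapsto (\psi')^H$ give the result.
\end{proof}

\section{On the Glauberman correspondence}

This section deals with chief factors of $p'$-order. We need the following theorem of Dade \cite{Da} and Turull \cite{Tu}; see also \cite[Section 8.3]{Nav}.

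\begin{thm}\label{thm:DT}
Let $K \unlhd G$ have $p'$-order and let $Q$ be a $p$-subgroup with $KQ \unlhd G$. Let $\theta \in \Irr(K)$ be $G$-invariant, with Glauberman correspondent $\theta^* \in \Irr(\CB_K(Q))$. Then, there are projective representations of $G$ and $\NB_G(Q)$, associated with $\theta$ and $\theta^*$, whose factor sets agree on $\NB_G(Q)$.
\end{thm}

We write $\widehat\theta$ for the canonical extension of $\theta$ to $KQ$, whose determinant is trivial on $Q$. If $y \in Q$ and $\CB_K(y) = \CB_K(Q)$, then $\theta^*$ is also the $\langle y \rangle$-Glauberman correspondent of $\theta$, and \cite[Theorem 13.6]{Is} gives
\begin{equation}\label{eq:gl}
\widehat\theta(y) = \pm\theta^*(1).
\end{equation}
For odd $p$, the sign is determined by $\widehat\theta(y) \equiv \theta(1) \pmod p$, so it does not depend on $y$. For $p = 2$ we use the next lemma, whose counting argument is familiar from the theory of Frobenius actions on extraspecial groups.

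\begin{lem}\label{lem:two}
Let an abelian $2$-group $A$ act on a group $K$ of odd order. Assume that $C = \CB_K(A)$ is central in $K$ and that $K/C$ is elementary abelian. Let $\theta \in \Irr(K)$ be $A$-invariant. Then, there are a sign $\epsilon$ and a linear character $\delta$ of $A$ such that $\widehat\theta(y) = \epsilon\delta(y)$ for all $y \in A$ with $\CB_K(y) = C$. We may take $\delta$ invariant under all automorphisms of $KA$ that stabilize $A$ and $\theta$.
\end{lem}

\begin{proof}
For each kernel $B$ of an irreducible $A$-submodule of $K/C$, let $K_B/C$ be the sum of the irreducible submodules with kernel $B$. Then $B$ centralizes $K_B$, while each element of $A \setminus B$ acts without fixed points on $K_B/C$. If $b \in B \setminus B_1$ for another kernel $B_1$, then $K_{B_1} = [K_{B_1}, b]C$, and this group centralizes $K_B$ by the three subgroups lemma. So $K$ is the central product of the $K_B$, and $\theta$ is a product of $A$-invariant characters $\theta_B \in \Irr(K_B)$. The tensor product of their canonical extensions has trivial determinant on $A$. Hence $\widehat\theta_A = \prod_B \Psi_B$, where $\Psi_B$ is the restriction of $\widehat{\theta_B}$ to $A$.

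Now $\Psi_B$ is a character of $A/B$ with values $\pm 1$ off the identity, by \eqref{eq:gl}. Let $n = |A:B|$, and let $m_1, \dots, m_n$ be the multiplicities in $\Psi_B$ of the irreducible characters of $A/B$. Then
\[ \sum_{i<j}(m_i - m_j)^2 = n\sum_i m_i^2 - \Big(\sum_i m_i\Big)^2 = n-1. \]
This forces all but one of the $m_i$ to be equal, and the remaining one to differ from them by $1$. Thus $\Psi_B = \epsilon_B\delta_B$ on $A \setminus B$, for a sign $\epsilon_B$ and some $\delta_B \in \Irr(A/B)$. If $n > 2$, then $\delta_B$ is unique; if $n = 2$, we choose $\delta_B = 1$. An element $y$ with $\CB_K(y) = C$ lies in no $B$, so $\epsilon = \prod \epsilon_B$ and $\delta = \prod\delta_B$ have the stated properties.
\end{proof}

\begin{thm}\label{thm:coprime}
Let $(G,H,Z)$ be a configuration with $Z \leq \ZB(G)$, and let $L/Z$ be a chief factor of $p'$-order with $G = LH$. If $p$ is odd or $G/Z$ has abelian Sylow $p$-subgroups, then $(G,H,Z)$ is good.
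\end{thm}

\begin{proof}
We may assume that $H < G$ and that $X = X(G,H,Z)$ is non-empty. Put $K = \OB_{p'}(L)$, $Q = \OB_p(H)$ and $X_0 = X \cap Q$. Then $G = KH$ and $KQ \unlhd G$. Also $X = X_0Z$, so it is enough to consider values on $X_0$. By Lemma \ref{lem:basic}(i), $H = \NB_G(Q)$ and
\[ C := K \cap H = \CB_K(Q) = \CB_K(y) \quad \text{for all } y \in X_0. \]
By the Glauberman correspondence, $y$ and $Q$ fix the same number of irreducible characters of $K$, and hence the same ones. Let $\Theta$ be the set of these characters and let $\Theta' = \Irr(C)$. The map $\theta \mapsto \theta^*$ satisfies condition (i) of Lemma \ref{lem:glue}, and we now check (ii).

Take $\cP$ and $\cP'$ from Theorem \ref{thm:DT}, applied to $G_\theta$. After multiplying both by the same function on $G_\theta/K$, we may assume that $\cP$ affords $\widehat\theta$ on $KQ$. Then $\cP'$ acts on $Q$ by the scalars given by a linear character $\mu$. The function
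\[ h \mapsto (\det\cP'(h))^{\theta(1)}(\det\cP(h))^{-\theta^*(1)} \]
is a linear character of $H_\theta$ extending $\mu^{\theta(1)\theta^*(1)}$. The exponent is prime to $p$, so $\mu$ extends to a linear character of $H_\theta$ of $p$-power order, which is necessarily trivial on $C$. Dividing $\cP'$ by it, we may assume that $\mu = 1$. Now $\cP$ and $\cP'$ are both trivial on $\OB_p(Z) \leq Q$, and they have the same scalars on $\OB_{p'}(Z) \leq C$. If $p$ is odd, \eqref{eq:gl} completes the proof.

If $p = 2$, then $L/Z$ is elementary abelian by the odd order theorem. So $CZ \unlhd LH = G$, and $H < G$ gives $C \leq Z$. Lemma \ref{lem:two}, with $A = QZ/Z$, provides an $H_\theta$-invariant character $\delta$. It extends to an abelian Sylow $2$-subgroup of $H_\theta/Z$, and hence to $H_\theta/Z$ by \cite[Theorem 6.26]{Is}. Multiplying $\cP'$ by this extension gives (ii).
\end{proof}

\section{The inductive picky condition}

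Let $K$ be a quasisimple group, $R \in \Syl_p(K)$, $N = \NB_K(R)$ and $\Gamma = \Aut(K)_R$. For $n \in N$, let $c_n \in \Gamma$ be the map $k \mapsto nkn^{-1}$, and put $I = \{c_n \mid n \in N\}$. If $\chi$ is an irreducible character of $K$ or of $N$, afforded by $\rho_\chi$ on $V_\chi$, we set
\[ E(\chi) = \{(\alpha, T) \in \Gamma_\chi \times \mathrm{GL}(V_\chi) \mid T\rho_\chi(u)T^{-1} = \rho_\chi(\alpha(u)) \text{ for all } u\}. \]
This is a central extension of $\Gamma_\chi$ by $\mathbb C^\times$. When $\Gamma_\chi = \Gamma_\psi$, a \emph{link} between $\chi$ and $\psi$ is an isomorphism $E(\chi) \to E(\psi)$ of the form $(\alpha,T) \mapsto (\alpha,T')$ that sends $(c_n, a\rho_\chi(n))$ to $(c_n, a\rho_\psi(n))$ for all $n \in N$ and $a \in \mathbb C^\times$. Being linked is a $\Gamma$-invariant equivalence relation on $\Irr(K) \sqcup \Irr(N)$, and linked characters lie over the same character of $\ZB(K)$. A \emph{matching} is a $\Gamma$-equivariant bijection under which each character is linked to its image.

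Links are a reformulation of central isomorphisms of character triples \cite[Definition 10.14]{Nav}. Indeed, suppose that $(K \rtimes \Gamma_\chi, K, \chi) \geq_c (N \rtimes \Gamma_\chi, N, \psi)$. Then there are associated projective representations $\cP$ and $\cP'$ with the same factor set and the same scalars on the centralizer of $K$. This centralizer contains each $n^{-1}c_n$, so $(\alpha, a\cP(\alpha)) \mapsto (\alpha, a\cP'(\alpha))$ is a link. Thus \cite[Theorem B]{CS} yields the following.

\begin{thm}[Cabanes--Späth]\label{thm:CS}
There is a matching $\Irr_{p'}(K) \to \Irr_{p'}(N)$.
\end{thm}

The next two lemmas will let us alter a given matching.

\begin{lem}\label{lem:link}
Let $\chi$ and $\psi$ have the same stabilizer $\Delta$ in $\Gamma$ and lie over the same character of $\ZB(K)$. They are linked if, for every prime $r$, one of the following holds:
\begin{enumerate}[\upshape (a)]
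\item the Sylow $r$-subgroups of $\Delta/I$ are cyclic;
\item some $W \leq \Delta$ maps isomorphically onto a Sylow $r$-subgroup of $\Delta/I$ and fixes an element $x \in N$ with $\chi(x), \psi(x) \in \{1,-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the group of triples $(\alpha,T,T')$ with $(\alpha,T) \in E(\chi)$ and $(\alpha,T') \in E(\psi)$, modulo the triples $(1,a,a)$ with $a \in \mathbb C^\times$. The elements $(c_n,\rho_\chi(n),\rho_\psi(n))$ form a normal subgroup isomorphic to $I$. The quotient by it is a central extension of $\Delta/I$ by $\mathbb C^\times$, and a link is the same thing as a splitting of this extension. It suffices to split it over a Sylow $r$-subgroup for each $r$, which is automatic in case (a).

In case (b), the preimage of $W$ in $E$ acts on $\mathrm{Hom}(V_\psi,V_\chi)$ and commutes with the action of $x$. So the order of the cohomology class over $W$ divides the dimension of every eigenspace of $x$. These dimensions have no common divisor greater than $1$, because $x$ has trace $\pm1$.
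\end{proof}

\begin{lem}\label{lem:cancel}
If $\Omega : \mathcal A \to \mathcal A'$ and $\Omega_0 : \mathcal B \to \mathcal B'$ are matchings, with $\mathcal B \subseteq \mathcal A$ and $\mathcal B' \subseteq \mathcal A'$, then $\Omega_0$ extends to a matching $\mathcal A \to \mathcal A'$.
\end{lem}

\begin{proof}
Send $\chi \in \mathcal A \setminus \mathcal B$ to the first term outside $\mathcal B'$ of the sequence $(\Omega\Omega_0^{-1})^i\Omega(\chi)$, for $i \geq 0$.
\end{proof}

Now let $K$ be the universal covering group of a non-abelian simple group $S$ of order divisible by $p$. We call $\alpha \in \Gamma$ \emph{picky} if it is a $p$-element that stabilizes no Sylow $p$-subgroup of $K$ other than $R$. Let $Y$ be a $\Gamma$-stable set of picky automorphisms. An irreducible character $\chi$ of $K$ or $N$ is \emph{$Y$-visible} if $\tr T \neq 0$ for some $(\alpha,T) \in E(\chi)$ with $\alpha \in Y$.

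\begin{dfn}\label{def:ind}
The group $S$ satisfies the \emph{inductive picky condition for $Y$} if there is a matching $\theta \mapsto \theta'$, between $\Gamma$-stable subsets of $\Irr(K)$ and $\Irr(N)$ containing all $Y$-visible characters, with the following property. For each $\theta$, we have $\theta(1)_p = \theta'(1)_p$, and there are a sign $\epsilon_\theta$ and a link between $\theta$ and $\theta'$ such that
\[ \tr T = \epsilon_\theta \tr T' \quad\text{for all } (\alpha,T) \in E(\theta) \text{ with } \alpha \in Y. \]
When $Y$ is the set of all picky automorphisms, we omit ``for $Y$''.
\end{dfn}

\begin{thm}\label{thm:semisimple}
Let $Z \leq \ZB(G)$ and let $L/Z \cong S^n$ be a chief factor of $G$. Let $R_0 \in \Syl_p(L')$ and $M = \NB_G(R_0)$. Let $X$ be the set of $y \in M$ such that $yZ$ is a $p$-element and $y$ normalizes no other Sylow $p$-subgroup of $L'$. Assume that:
\begin{enumerate}[\upshape (i)]
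\item $p$ is odd or $G/Z$ has abelian Sylow $p$-subgroups;
\item $S$ satisfies the inductive picky condition for the set $Y$ of picky $\alpha$ such that $\Inn(S)\langle\alpha\rangle$ is involved in $G/Z$.
\end{enumerate}
Then, $G \sim_{X,\lambda} M$ for all $\lambda \in \Irr(Z)$.
\end{thm}

\begin{proof}
The group $J = L'$ is perfect with universal covering group $K^n$. We may assume that $R^n$ maps onto $R_0$, so that $N^n$ is the preimage of $D = J \cap M$. We have $G = JM$ by the Frattini argument, and each $h \in M$ induces an automorphism $\alpha_h \in \Gamma \wr \mathfrak S_n$ of $K^n$.

Let $y \in X$, and consider a cycle of $\alpha_y$ on the factors, of length $m$. The automorphism that $\alpha_y^m$ induces on a factor in this cycle lies in $Y$. Indeed, if it stabilized a second Sylow $p$-subgroup, the images of that subgroup along the cycle would give a second $\alpha_y$-stable Sylow $p$-subgroup of $K^n$. Also, $m$ is odd. This is clear for odd $p$; if $p = 2$, then $y$ centralizes $R_0Z/Z$, so $m = 1$.

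Let $\theta = \theta_1 \times \dots \times \theta_n$ be an irreducible character of $J$ or of $D$. By changing the identifications of the factors with $K$ by elements of $\Gamma$, we may assume that any two $\theta_i$ are equal or not $\Gamma$-conjugate. For equal $\theta_i$, we use the same representation and, below, the same link. If $h \in M_\theta$, then $\alpha_h = (\alpha_1,\dots,\alpha_n)\pi$, where $\alpha_i \in \Gamma_{\theta_i}$ and the permutation $\pi$ preserves $i \mapsto \theta_i$. The operators that implement $\alpha_h$ on $\bigotimes_i V_{\theta_i}$ are
\begin{equation}\label{eq:T}
T = (T_1 \otimes \dots \otimes T_n)\pi, \qquad (\alpha_i,T_i) \in E(\theta_i).
\end{equation}
The trace of $T$ is the product, over the cycles of $\pi$, of the trace of the product of the $T_i$ along the cycle. For a cycle of length $m$, this product of operators implements the automorphism induced by $\alpha_h^m$ on one factor. So if $h \in X$ and $\tr T \neq 0$, all the $\theta_i$ are $Y$-visible.

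Let $\Theta \subseteq \Irr(J)$ and $\Theta' \subseteq \Irr(D)$ consist of the characters whose factors all lie in the sets given by Definition \ref{def:ind}. A Clifford correspondent over $\theta$ is afforded by operators of the form $T \otimes \mathcal Q(h)$. Hence the previous paragraph and the remark after \eqref{eq:ind} give condition (i) of Lemma \ref{lem:glue}. Matchings preserve central characters, so $\theta \mapsto \theta' = \theta_1' \times \dots \times \theta_n'$ is an $M$-equivariant bijection $\Theta \to \Theta'$. It preserves $p$-parts of degrees.

For $\theta \in \Theta$ and $T$ as in \eqref{eq:T}, put $T' = (T_1' \otimes \dots \otimes T_n')\pi$. The map $(\alpha_h,T) \mapsto (\alpha_h,T')$ is well defined and multiplicative, commutes with scalars, and sends $\rho_\theta(d)$ to $\rho_{\theta'}(d)$ for $d \in D$. So, if $\cP$ is a projective representation of $G_\theta$ associated with $\theta$, then $\cP'(h) = \cP(h)'$ defines one of $M_\theta$ associated with $\theta'$, with the same factor set and the same scalars on $Z$. For $y \in X \cap M_\theta$, the traces of $\cP(y)$ and $\cP'(y)$ differ by one factor $\epsilon_{\theta_i}$ for each cycle. The cycles have odd length, so the total sign is $\prod_{i=1}^n\epsilon_{\theta_i}$, which does not depend on $y$. Now apply Lemma \ref{lem:glue}.
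\end{proof}

\section{Simple groups with abelian Sylow subgroups}\label{sec:simple}

The aim of this section is the following result.

\begin{thm}\label{thm:simple}
A non-abelian simple group $S$ with non-trivial abelian Sylow $p$-subgroups satisfies the inductive picky condition for the set of its inner picky automorphisms.
\end{thm}

We keep the notation $K, R, N, \Gamma, I$, and let $X$ be the set of picky elements of $K$ in $R$. The inner picky automorphisms are the $c_x$ with $x \in X$. So the visible characters are those in $\Irr^X(K) \cup \Irr^X(N)$, and for any link the trace condition just says that $\theta = \epsilon_\theta\theta'$ on $X$. We may assume that $X \neq \emptyset$, and we start by listing the groups that remain. For groups of Lie type, compare \cite{Ma25, MSF}.

\begin{lem}\label{lem:list}
One of the following holds.
\begin{enumerate}[\upshape (1)]
\item $R$ is cyclic and $p$ is odd.
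\item $S = \PSL_2(p^f)$ with $f \geq 2$.
\item $S = \mathfrak A_n$, $p$ is odd, $n \geq 7$ and $2p \leq n < p^2$.
\item $K = \cG^F$ for a simple simply connected algebraic group $\cG$ in characteristic different from $p$. Here $p$ is odd, $p \nmid |\ZB(K)|$, $R$ is not cyclic, and $K$ is not defined over $\mathbb F_2$ if $p = 3$.
\item $(S,p)$ is $(M_{11},3)$, $(\PSL_3(4),3)$, $(J_2,5)$ or $({}^2F_4(2)',5)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use that the centralizer of a picky element has a normal Sylow $p$-subgroup. For $p = 2$, Walter's theorem \cite{Wa} leaves, besides (2), the groups $J_1$, ${}^2G_2(q)$ and $\PSL_2(q)$ with $5 < q \equiv \pm3 \pmod 8$. Their involution centralizers are $C_2 \times \mathfrak A_5$, $C_2 \times \PSL_2(q)$ and dihedral of order $4m$ with $m > 1$ odd, so they have no picky elements.

Let $p$ be odd. If $S$ has cyclic Sylow $p$-subgroups, then $p \nmid |\ZB(K)|$ and (1) holds, so assume that it does not. Alternating groups and groups in characteristic $p$ lead to (2) and (3). The sporadic groups to consider are:
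\begin{itemize}
\item $M_{11}$, $M_{22}$, $M_{23}$, $HS$ and $O'N$, for $p = 3$;
\item $J_2$, $Suz$, $He$, $Fi_{22}$, $Fi_{23}$ and $Fi_{24}'$, for $p = 5$;
\item $Co_1$, $Th$ and $B$ for $p = 7$, and $M$ for $p = 11$.
\end{itemize}
In non-defining characteristic, the groups not listed in (2), (3) or (5) that have an exceptional multiplier, or are defined over $\mathbb F_2$ with $p = 3$, are:
\begin{itemize}
\item $\Omega_8^+(2)$ and $G_2(4)$ for $p = 5$, $F_4(2)$ and ${}^2E_6(2)$ for $p = 5, 7$, and $\SL_5(2)$ for $p = 3$.
\end{itemize}
In all these groups except $M_{11}$ and $J_2$, the centralizer of each non-trivial $p$-element has a non-abelian composition factor of order divisible by $p$ or, in $M_{22}$, is $C_3 \times \mathfrak A_4$ \cite{Atlas}. So they have no picky elements.

What remains outside (4) and (5) is the case where $p$ divides $|\ZB(\cG^F)|$. As $S$ has abelian Sylow $p$-subgroups, this means $p = 3$ and $S = \PSL_3^\varepsilon(q)$ with $(q-\varepsilon)_3 = 3$. Here the elements of order $3$ are all conjugate. The centralizer of one of them is a torus $T$ of order $(q-\varepsilon)^2/3$ extended by a $3$-cycle, which acts non-trivially on $\OB_{3'}(T)$ unless $q - \varepsilon = 3$. Hence $S = \PSL_3(4)$.
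\end{proof}

In this list, $Z_p = \OB_p(\ZB(K))$ is non-trivial only for $\mathfrak A_5$ with $p = 2$ and for $\mathfrak A_6$, $\mathfrak A_7$ and $\PSL_3(4)$ with $p = 3$. In these cases $R$ is extraspecial of order $p^3$ with center $Z_p$, so each $x \in X$ is $R$-conjugate to all elements of $xZ_p$. Characters that are non-trivial on $Z_p$ therefore vanish on $X$, and from now on we replace $K$ by $K/Z_p$.

Thus $R$ is abelian, and all irreducible characters of $N$ have $p'$-degree. Also $\Irr^X(K) = \Irr_{p'}(K)$ by \cite[Proposition 4.5]{Mor}: a character that is non-zero at a picky element lies in a block of maximal defect, and it has height zero by Kessar and Malle \cite{KM}. So we must prove the following statement.
\begin{equation}\tag{$*$}
\text{Some matching } \Omega : \Irr_{p'}(K) \to \Irr(N) \text{ satisfies } \Omega(\chi)|_X = \pm\chi|_X \text{ for all } \chi.
\end{equation}
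For odd $p$, we may check the equality at each $x \in X$ separately, since the sign is determined by the degrees modulo $p$.

\begin{pro}
Statement $(*)$ holds in cases \textup{(1)} and \textup{(2)}.
\end{pro}

\begin{proof}
In case (1), let $B$ be a block of $K$ with defect group $R$ and let $b$ be its Brauer correspondent in $N$. Let $\zeta$ be the canonical character of a common root in $C = \CB_K(R)$. The exceptional characters of $B$ and of $b$ are labelled by the $N_\zeta$-orbits of non-trivial $\mu \in \Irr(R)$. Koshitani and Späth \cite{KS} verify the inductive Alperin--McKay condition with a bijection $\Irr(B) \to \Irr(b)$ that preserves these labels and sends non-exceptional characters to non-exceptional characters. These bijections form a matching.

For $x \in X$, we have $\NB_K(\langle x\rangle) = N$ and $\CB_K(x) = C$. By Dade's theorem \cite[Theorem 68.1]{Do}, in both $B$ and $b$ the value at $x$ is
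\[ \pm|N:N_\zeta|\,\zeta(1) \qquad\text{or}\qquad \pm\zeta(1)\sum_{n \in N/C}\mu^n(x), \]
for a non-exceptional character or for the character labelled by $\mu$, respectively. This gives $(*)$.

In case (2), $K = \SL_2(q)$ and $X = R \setminus \{1\}$, and we use the tables in \cite[\S38]{Do}. If $q$ is even, all characters involved are constantly $1$ or constantly $-1$ on $X$, so Theorem \ref{thm:CS} suffices. If $q$ is odd, let $\sigma_1$ and $\sigma_2$ be the two $N$-orbit sums of non-trivial characters of $R$. Over each character of $\ZB(K)$, and for each $i$, both $K$ and $N$ have exactly one irreducible character equal to $\pm\sigma_i$ on $X$. All other characters of $p'$-degree are constantly $1$ or $-1$ on $X$. The evident bijection between the two sets of four characters is equivariant. The diagonal automorphism exchanges $\sigma_1$ and $\sigma_2$, so their stabilizers are cyclic modulo $I$. By Lemma \ref{lem:link} this bijection is a matching, and we extend it using Theorem \ref{thm:CS} and Lemma \ref{lem:cancel}.
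\end{proof}

The labels in the next proof go back to the work of Olsson and of Michler and Olsson \cite{MO} on the Alperin--McKay conjecture. We write $f^\lambda$ for the number of standard tableaux of shape $\lambda$. For a strict partition $\nu$, we let $g^\nu$ be the number of standard shifted tableaux and put $d_\nu = 2^{|\nu|-\ell(\nu)}(g^\nu)^2$. This is the sum of the squared degrees of the spin characters labelled by $\nu$.

\begin{pro}
Statement $(*)$ holds in case \textup{(3)}.
\end{pro}

\begin{proof}
Write $n = wp + r$ with $0 \leq r < p$. Here $K = 2.\mathfrak A_n \leq \wt K = 2.\mathfrak S_n$. The group $\wt N = \NB_{\wt K}(R)$ is the preimage of $(A \wr \mathfrak S_w) \times \mathfrak S_r$, where $A = C_p \rtimes C_{p-1}$, and it induces $\Gamma$. An element of $R$ with fewer than $w$ cycles of length $p$ centralizes a copy of $\mathfrak A_{p+r}$ modulo $\ZB(K)$, and is not picky. The remaining elements form one $N$-class, which is therefore $X$. Fix $x \in X$. All character values at $x$ are integers.

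An \emph{associate class} of $\wt K$ or $\wt N$ is a set $\{\chi, \chi\,\mathrm{sgn}\}$ of irreducible characters. Its \emph{weight} is the sum of the squares of the values of its members at $x$. A class of size one and weight $a^2$ lies over two conjugate characters of $K$ or $N$, with value $\pm a/2$. A class of size two and weight $2a^2$ lies over one invariant character, with value $\pm a$. A non-zero weight thus determines both the size of the $\Gamma$-orbit below it and the values up to sign. Since $|\Gamma:I| = 2$, Lemma \ref{lem:link} reduces us to showing that $\wt K$ and $\wt N$ have the same multiset of non-zero weights over each character of $\ZB(K)$.

Consider first the trivial central character. By the Murnaghan--Nakayama rule \cite[Section 2.7]{JK}, the characters of $\mathfrak S_n$ that are non-zero at $x$ are labelled by a $p$-core $\kappa \vdash r$ and a $p$-quotient $(\lambda_1,\dots,\lambda_p)$ of total size $w$. The value at $x$ is
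\[ \pm f^\kappa\binom{w}{|\lambda_1|,\dots,|\lambda_p|}\prod_i f^{\lambda_i}. \]
The group $A$ has $p$ irreducible characters, each with value $\pm1$ at a $p$-cycle. So the characters of $(A \wr \mathfrak S_w) \times \mathfrak S_r$ have the same labels and, up to sign, the same values. On both sides, multiplication by $\mathrm{sgn}$ conjugates all the partitions and permutes the $p$ positions by an involution with exactly one fixed point. Numbering $\Irr(A)$ so that these involutions coincide, we see that the weights agree.

Now consider spin characters, and put $t = (p-1)/2$. We claim that on both sides the non-zero weights are
\begin{equation}\label{eq:spin}
d_\kappa\, d_\nu\binom{w}{|\nu|,|\lambda_1|,\dots,|\lambda_t|}^2\prod_{i=1}^t 2^{|\lambda_i|}(f^{\lambda_i})^2,
\end{equation}
where $\kappa \vdash r$ and $\nu$ are strict partitions, the $\lambda_i$ are arbitrary partitions, and $|\nu| + \sum|\lambda_i| = w$.

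For $\wt K$, the class labelled by a strict partition $\lambda$ has weight $2^{w+r-\ell(\lambda)}c_\lambda^2$, where $c_\lambda$ is the coefficient of Schur's function $P_\lambda$ in the power sum of type $(p^w,1^r)$. Morris's recursion \cite[Chapter 10]{HH} computes $c_\lambda$ by removing $p$-bars, with a sign for each bar and a factor $2$ for each bar that removes two parts. By \cite{MoOl}, the total sign is independent of the order of removal, and the $p$-bars correspond to removable boxes of the bar quotient $(\nu;\lambda_1,\dots,\lambda_t)$. So $c_\lambda = 0$ unless the bar core $\kappa$ has size $r$, and in that case
\[ c_\lambda = \pm 2^{(\ell(\lambda)-\ell(\kappa)-\ell(\nu))/2}\, g^\kappa g^\nu\binom{w}{|\nu|,|\lambda_1|,\dots,|\lambda_t|}\prod_i f^{\lambda_i}. \]
This gives \eqref{eq:spin}.

For $\wt N$, the characters of $R$ that are non-trivial on exactly $j$ of the $w$ cycles form one orbit, whose sum has value $(-1)^j\binom wj$ at $x$. Modulo $R$, the stabilizer of one of them is the preimage of $\mathfrak S_j \times (C_{p-1} \wr \mathfrak S_m) \times \mathfrak S_r$, where $m = w-j$. Grade the spin part of its group algebra by the sign. The weights over this orbit are $\binom wj^2$ times the dimensions of the minimal graded ideals. Lifts of disjoint permutations anticommute if both are odd and commute otherwise. So the algebra is the graded tensor product of the algebras of the three factors, and these dimensions multiply. As $p$ is odd, the transpositions of $\mathfrak S_j$ are odd permutations, so the first and third factors contribute $d_\nu$ and $d_\kappa$.

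Let $\mathcal B$ be the algebra of the middle factor; we treat it by the usual device for Sergeev algebras. Let $\tau_1,\dots,\tau_{m-1}$ lift the Coxeter generators $s_i$ of $\mathfrak S_m$. Let $a_1$ lift a generator of the first copy of $C_{p-1}$, which is an odd permutation. Since $a_1$ anticommutes with $\tau_2,\dots,\tau_{m-1}$, we can choose lifts $a_k$ in the other copies so that $\tau_ia_k\tau_i^{-1} = -a_{s_i(k)}$ for all $i$ and $k$. The elements $a_k^2$ commute with all the $a_i$, are permuted by $\mathfrak S_m$, and have $t$ eigenvalues each. Hence $\mathcal B$ is a direct sum, over all $(m_1,\dots,m_t)$ with sum $m$, of matrix algebras of size $\binom{m}{m_1,\dots,m_t}$ over $e\mathcal Be$. Here $e$ is a joint spectral idempotent of the $a_k^2$, with stabilizer $\mathfrak Y = \mathfrak S_{m_1} \times \dots \times \mathfrak S_{m_t}$.

Rescale the $ea_k$, by factors constant on $\mathfrak Y$-orbits, to elements $b_k$ with $b_k^2 = e$. They generate a Clifford algebra of dimension $2^m$. For $s_i \in \mathfrak Y$, the units $(b_i - b_{i+1})\tau_i$ are even and centralize this Clifford algebra. They generate a twisted group algebra of $\mathfrak Y$ in which non-adjacent generators commute, and which is therefore untwisted. So $e\mathcal Be$ is the tensor product of the Clifford algebra with $\mathbb C\mathfrak Y$, and its minimal graded ideals have dimensions $2^m\prod_i(f^{\lambda_i})^2$ with $\lambda_i \vdash m_i$. This again gives \eqref{eq:spin}.
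\end{proof}

In case (4) we need the shape of the bijection behind Theorem \ref{thm:CS}. By \cite[Section 2]{Ma14} (see also \cite[Section 2.1]{MSF}), $R$ lies in a Sylow $\Phi$-torus $\cS$ of $\cG$ and $N = \NB_K(\cS)$, where $\Phi$ is the cyclotomic factor of the order polynomial whose value is divisible by $p$. Among the Suzuki and Ree groups only ${}^2F_4$ occurs, and for it we refer to \cite[Section 8]{Ma07}.

Let $\cG \leq \wt\cG$ be a regular embedding, with $\wt\cG = \cG$ if $\ZB(\cG) = 1$. Put
\[ \wt K = \wt\cG^F, \quad \cL = \CB_{\wt\cG}(\cS), \quad \wt N = \NB_{\wt K}(\cS), \quad W = \wt N/\cL^F. \]
Let $\cG^*$ be dual to $\wt\cG$, and let $\cL^* = \CB_{\cG^*}(\cS^*)$ be dual to $\cL$, where $\cS^*$ is a Sylow $\Phi$-torus. For semisimple $s \in \cL^{*F}$, let $\cG_s$ and $\cL_s$ be its centralizers in $\cG^*$ and $\cL^*$, which are connected. Duality identifies $W_s = \NB_{\cG_s^F}(\cS^*)/\cL_s^F$ with the stabilizer in $W$ of the Lusztig series $\mathcal E(\cL^F,s)$.

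Let $\lambda$ be a unipotent character of $\cL_s^F$, with Jordan correspondent $\xi \in \mathcal E(\cL^F,s)$. The stabilizers $(W_s)_\lambda$ and $W_\xi$ are identified; let $\eta \in \Irr(W_\xi)$. By \cite[Theorem 3.2]{BMM}, the pair $(\lambda,\eta)$ labels a unipotent character $\gamma$ of $\cG_s^F$ with
\begin{equation}\label{eq:BMM}
{}^*R^{\cG_s}_{\cL_s}(\gamma) = \pm\frac{\eta(1)}{|W_\xi|}\sum_{w \in W_s}\lambda^w.
\end{equation}
Let $\chi_{s,\lambda,\eta} \in \mathcal E(\wt K,s)$ be the Jordan correspondent of $\gamma$. Let $\psi_{s,\lambda,\eta} = (\widehat\xi\eta)^{\wt N}$, where $\widehat\xi$ is an extension of $\xi$ to $\wt N_\xi$.

\begin{thm}[Malle, Späth, Cabanes--Späth]\label{thm:Lie}
For suitable choices of the Jordan decompositions, labels and extensions above, there is a matching $\Omega : \Irr_{p'}(K) \to \Irr(N)$ with the following property. For each $\chi$, there is a triple $(s,\lambda,\eta)$ such that $\chi$ lies under $\chi_{s,\lambda,\eta}$ and $\Omega(\chi)$ lies under $\psi_{s,\lambda,\eta}$, both with multiplicity one.
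\end{thm}

This statement records how the inductive McKay condition is verified for these groups. The bijection $\chi_{s,\lambda,\eta} \mapsto \psi_{s,\lambda,\eta}$ originates in \cite{Ma07}. Its equivariant form is in \cite[Section 4]{CS13} and \cite[Section 6]{CSA}, and is summarized in \cite[Section 4.D]{RSST}. The map $\Omega$ is the one constructed from it in the proof of Späth's criterion \cite[Theorem 2.12]{Sp}; see \cite[Theorem 2.4]{CSB}. The hypotheses of that criterion, which include the multiplicity one statements, are established in \cite{MS, CSA, CSC, CSB, SpD, CS}. For types ${}^3D_4$, $E_8$, $F_4$, ${}^2F_4$ and $G_2$, see \cite{CS13}. For $\mathrm{Sp}_4(2^f)$, whose outer automorphism group is cyclic, see also \cite[Proposition 5.1]{Jo}.

As in \cite[Section 2]{MSF}, we compute values by Lusztig restriction. The observation that only uniform projections matter lets us avoid the assumptions on Jordan decomposition made there for the strong conjecture.

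\begin{pro}
Statement $(*)$ holds in case \textup{(4)}.
\end{pro}

\begin{proof}
Let $x \in X$. The connected reductive group $\mathcal M = \CB_\cG(x)$ contains $\CB_\cG(\cS)$. Suppose that it is larger. Then $\cS$ is not central in $\mathcal M$, so $\Phi$ divides the order polynomial of some $F$-simple component $\mathcal M_1$ of $[\mathcal M,\mathcal M]$. Hence $\mathcal M_1^F$ has a non-trivial Sylow $p$-subgroup, which is normal since $x$ is picky. This forces $\mathcal M_1^F$ to be solvable. As $p$ is odd and non-defining and $K$ is quasisimple, it follows that $p = 3$ and $K$ is defined over $\mathbb F_2$, which is excluded. Therefore $\CB_{\wt\cG}(x) = \cL$.

Take $\Omega$ from Theorem \ref{thm:Lie}, and let $\wt\chi = \chi_{s,\lambda,\eta}$ and $\wt\psi = \psi_{s,\lambda,\eta}$ lie over $\chi$ and $\Omega(\chi)$. We have $\wt K = K\cL^F$ and $\wt N = N\cL^F$. By equivariance, the $\cL^F$-orbits of $\chi$ and $\Omega(\chi)$ have the same length $k$. Since $\cL^F$ centralizes $x$, we get $\wt\chi(x) = k\chi(x)$ and $\wt\psi(x) = k\Omega(\chi)(x)$. It thus suffices to compare $\wt\chi$ and $\wt\psi$.

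By \cite[Corollary 3.3.13]{GM}, $\wt\chi(x) = {}^*R_\cL^{\wt\cG}(\wt\chi)(x)$. The characteristic function of a semisimple class is uniform \cite[Section 7]{DL}. So we need only show that the class functions
\[ {}^*R_\cL^{\wt\cG}(\wt\chi) \qquad\text{and}\qquad \wt\psi_{\cL^F} = \frac{\eta(1)}{|W_\xi|}\sum_{w \in W}\xi^w \]
have, up to one sign, the same scalar product with each Deligne--Lusztig character $R^{\cL}_{\cT}(s_1)$. Here $\cT$ is an $F$-stable maximal torus of $\cL^*$ and $s_1 \in \cT^F$.

By transitivity, the first scalar product is $[\wt\chi, R^{\wt\cG}_{\cT}(s_1)]$. Both products are unchanged when $(\cT,s_1)$ is conjugated by $\NB_{\cG^{*F}}(\cS^*)$, and both vanish unless $s_1$ is $\cG^{*F}$-conjugate to $s$. In the latter case, $s_1$ and $s$ are conjugate in $\NB_{\cG^{*F}}(\cS^*)$, because the Sylow $\Phi$-tori of $\cG_s$ are $\cG_s^F$-conjugate. So we may take $s_1 = s$. By \eqref{eq:BMM} and the defining property of Jordan decomposition, used for $\wt\cG$ and then for $\cL$,
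\begin{align*}
[\wt\chi, R^{\wt\cG}_{\cT}(s)] &= \pm[\gamma, R^{\cG_s}_{\cT}(1)] = \pm\frac{\eta(1)}{|W_\xi|}\sum_{w \in W_s}[\lambda, R^{\cL_s}_{\cT^w}(1)] \\
&= \pm\frac{\eta(1)}{|W_\xi|}\sum_{w \in W_s}[\xi, R^{\cL}_{\cT^w}(s)] = \pm[\wt\psi_{\cL^F}, R^{\cL}_{\cT}(s)].
\end{align*}
The last equality holds because $\xi^w \in \mathcal E(\cL^F,s)$ only for $w \in W_s$. None of the signs depends on $\cT$, and the result follows.
\end{proof}

\begin{pro}
Statement $(*)$ holds in case \textup{(5)}.
\end{pro}

\begin{proof}
The Sylow normalizers, the character values of $K$ and the action of outer automorphisms are taken from \cite{Atlas}. In the first three cases below $|\Gamma:I| \leq 2$. So, by Lemma \ref{lem:link}, we only need an equivariant bijection that respects central characters and values up to sign.

For $M_{11}$, we have $K = S$, $\Gamma = I$ and $N = 3^2{:}SD_{16}$, and $X$ is one class. On both sides the absolute values are $1$ (six times) and $2$ (three times).

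For ${}^2F_4(2)'$, we have $K = S$, and $X$ is one class. The absolute values $1$, $2$ and $3$ occur $8$, $6$ and $2$ times in $\Irr_{5'}(K)$. The $\Gamma$-invariant characters among these have degrees $1, 351, 351, 351$, then $27, 27$, and then $78, 1728$. Locally, $N = 5^2{:}4\mathfrak A_4$ and $\Gamma = 5^2{:}4\mathfrak S_4$, and the two complements have character degrees $1^6 2^6 3^2$ and $1^4 2^6 3^4 4^2$, with exponents denoting multiplicities. So $N/R$ has exactly two invariant characters of each of the degrees $1$, $2$ and $3$. The other two characters of $N$ have degree $24$ and value $-1$ on $X$. They are invariant, because a non-trivial character of $R$ has a stabilizer of order $4$ in $\Gamma/R$. The two sides therefore agree.

For $J_2$, we have $K = 2.J_2$ and $N/\ZB(K) = 5^2{:}D_{12}$. The set $X$ consists of the elements of $R$ in the classes $5C$ and $5D$, which $\Gamma$ exchanges. Over each character of $\ZB(K)$, the set $\Irr_{5'}(K)$ has six invariant members, four with value $\pm1$ and two with value $\pm2$. It also has four orbits of length two. Up to sign, two of these have values $(3\pm\sqrt5)/2$ and two have values $1\pm\sqrt5$.

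Locally, $D_{12}$ acts on $R$ as the Weyl group of type $G_2$. It has four orbits of length $6$ on the non-trivial characters of $R$, and the orbit sums take the values $(-3\pm\sqrt5)/2$ and $1\pm\sqrt5$ at a given $x \in X$. Over each central character, each orbit lies under two characters of $N$, both of which restrict to the orbit sum. This accounts for the four $\Gamma$-orbits of length two. By Theorem \ref{thm:CS}, six characters remain, and all are invariant. They are trivial on $R$ and their squared degrees add up to $12$, so their degrees are $1,1,1,1,2,2$, as required.

For $\PSL_3(4)$, we have $K = 4^2.S$, $N/\ZB(K) = 3^2{:}Q_8$ and $|\Gamma:I| = 12$. The set $X = R \setminus \{1\}$ is one $N$-class, and $\CB_K(x) = R \times \ZB(K)$ for $x \in X$. Fix $\nu \in \Irr(\ZB(K))$ and a matching $\Omega$ from Theorem \ref{thm:CS}. As $Q_8$ has trivial multiplier, $N$ has six characters over $\nu$, with values $1,1,1,1,-1,2$ at $x$. So $K$ has six characters of $3'$-degree over $\nu$. Their values at $x$ are non-zero integers whose squares add up to $9$, by column orthogonality. Hence five of them are $\pm1$ and one is $\pm2$.

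Let $\theta \in \Irr(K)$ and $\theta' \in \Irr(N)$ be the characters over $\nu$ with value $\pm2$. Both have stabilizer $\Delta = \Gamma_\nu$, and by Lemma \ref{lem:cancel} it is enough to show that they are linked. If $\Omega(\theta) \neq \theta'$, then $\chi = \Omega^{-1}(\theta')$ and $\psi = \Omega(\theta)$ have stabilizer $\Delta$ and values $\pm1$ at $x$. Now $\Delta = I\CB_\Delta(x)$ and $\CB_I(x)$ is a $3$-group. So a Sylow $2$-subgroup of $\CB_\Delta(x)$ satisfies Lemma \ref{lem:link}(b), while (a) applies at odd primes. Thus $\chi$ and $\psi$ are linked, and by transitivity so are $\theta$ and $\theta'$.
\end{proof}

This completes the proof of Theorem \ref{thm:simple}.

\section{Proof of Theorems A, B and C}

We first record two known facts about simple groups.

\begin{lem}\label{lem:facts}
Let $S$ be a non-abelian simple group with an abelian Sylow $p$-subgroup $R \neq 1$.
\begin{enumerate}[\upshape (i)]
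\item If $S \leq A \leq \Aut(S)$ and $A$ has abelian Sylow $p$-subgroups, then $p \nmid |A:S|$.
\item If $1 \neq Q \leq R$ is normalized by $\NB_S(R)$, then $\NB_S(Q) = \NB_S(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p = 2$, part (i) follows from \cite{Wa}. For odd $p$, it is Gross's theorem \cite{Gr} that a $p$-automorphism of $S$ centralizing $R$ is inner. For (ii), $\NB_S(R)$ is irreducible on $\Omega_1(R)$ by \cite[Proposition 2.5]{FF}, so $\Omega_1(Q) = \Omega_1(R)$. Either $R$ is elementary abelian, or $p$ is odd and $S$ is of Lie type in another characteristic. In the second case, $\NB_S(\Omega_1(R)) = \NB_S(R)$ by \cite[Proposition 2.6]{FF}.
\end{proof}

\begin{lem}\label{lem:normalizes}
Let $G$ have property \textup{(Ab)} and let $H < G$ satisfy $X(G,H,1) \neq \emptyset$. Let $L$ be a non-abelian minimal normal subgroup of order divisible by $p$, with $G = LH$. Then, $H$ normalizes a Sylow $p$-subgroup of $L$.
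\end{lem}

\begin{proof}
Write $L = S_1 \times \dots \times S_n$; the group $H$ permutes the simple factors transitively. Let $Q = \OB_p(H)$ and $P \in \Syl_p(H)$. By Lemma \ref{lem:basic}(i), $H = \NB_G(Q)$ and $P \in \Syl_p(G)$. Put $R = P \cap L$ and $R_1 = P \cap S_1$, and let $B$ be the projection of $H \cap L$ to $S_1$. It suffices to show that $R_1 \unlhd B$. For then, by transitivity, $H \cap L$ has a normal Sylow $p$-subgroup, which must be $R$.

If some $u \in Q$ moves $S_1$, then $[R_1,u] \leq Q \cap L$ projects onto $R_1$. Hence $R_1$ is the projection of $Q \cap L$, and it is normal in $B$.

Otherwise, $Q$ lies in the subgroup $P_0$ of $P$ that normalizes every $S_i$. By Lemma \ref{lem:facts}(i), $P_0 = R \times \CB_P(L)$. So $\NB_L(R)$ normalizes $P_0$, and it lies in $H$ by Lemma \ref{lem:basic}(i). The projection $Q_1 \leq R_1$ of $Q$ is thus normalized by $B \geq \NB_{S_1}(R_1)$. If $Q_1 = 1$, then $Q$ centralizes $L$ by transitivity, and so $L \leq H$, which is false. Now Lemma \ref{lem:facts}(ii) gives $B = \NB_{S_1}(R_1)$.
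\end{proof}

All three main theorems are consequences of the next one.

\begin{thm}\label{thm:key}
A configuration $(G,H,Z)$ is good in each of the following cases.
\begin{enumerate}[\upshape (a)]
\item $G/Z$ has property \textup{(Ab)}.
\item $p$ is odd, $H/Z$ has a normal Sylow $p$-subgroup, and every non-abelian simple group of order divisible by $p$ involved in $G/Z$ satisfies the inductive picky condition.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|G:Z|$. By Lemma \ref{lem:central}, we may assume that $Z$ is central. We may also assume that $H < G$ and that $X = X(G,H,Z) \neq \emptyset$. Fix $\lambda \in \Irr(Z)$. If $H \leq M < G$, then $M \sim_{X,\lambda} H$ by induction and Lemma \ref{lem:basic}(ii). So it is enough to find one such $M$ with $G \sim_{X,\lambda} M$.

Let $L/Z$ be a chief factor of $G$. The hypothesis is inherited by the configurations $(T, L(T \cap H), L)$ with $L \leq T \leq G$, so these are good by induction. By Lemma \ref{lem:clifford}, $G \sim_{X,\lambda} LH$, and we may assume that $G = LH$. Since $|G:H|$ is prime to $p$ and divides $|L:Z|$, the group $L/Z$ is not a $p$-group. If it is a $p'$-group, Theorem \ref{thm:coprime} applies.

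There remains the case $L/Z \cong S^n$, with $S$ non-abelian simple of order divisible by $p$. Here $H$ normalizes a Sylow $p$-subgroup of $L/Z$. In case (a), this is Lemma \ref{lem:normalizes}. In case (b), we intersect $L/Z$ with the normal Sylow $p$-subgroup of $H/Z$, which is a Sylow $p$-subgroup of $G/Z$. As $Z$ is central, it follows that $H \leq M = \NB_G(R_0) < G$ for some $R_0 \in \Syl_p(L')$. By Lemma \ref{lem:basic}(iii), the elements of $X$ normalize no other Sylow $p$-subgroup of $L'$.

We now apply Theorem \ref{thm:semisimple}. Its hypothesis (ii) is assumed in case (b). In case (a), the set $Y$ consists of inner automorphisms by Lemma \ref{lem:facts}(i), so (ii) holds by Theorem \ref{thm:simple}. Hence $G \sim_{X,\lambda} M$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:basic} and Theorem \ref{thm:key}(a), there is a bijection $\Irr^X(G) \to \Irr^X(\NB_G(P))$ that preserves $p$-parts of degrees and, up to one sign for each character, the values on $X$. All irreducible characters of $\NB_G(P)$ have $p'$-degree by Itô's theorem, and a character of $p'$-degree does not vanish at any $p$-element. So the two sets are $\Irr_{p'}(G)$ and $\Irr(\NB_G(P))$, and they equal $\Irr^x(G)$ and $\Irr^x(\NB_G(P))$ for each $x \in X$.
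\end{proof}

\begin{proof}[Proof of Theorems B and C]
For Theorem B, apply Theorem \ref{thm:key}(a) to $(G,\Sub_G(x),1)$ and restrict the bijection to the characters that are non-zero at $x$; this is possible by Lemma \ref{lem:basic}. For Theorem C, apply Theorem \ref{thm:key}(b) to $(G,\NB_G(P),1)$.
\end{proof}

We end by indicating where the hypotheses were used. For $p = 2$, abelian Sylow subgroups were needed for the signs, both in Lemma \ref{lem:two} and in the cycle count of Theorem \ref{thm:semisimple}. The first difficulty is the one with Weil characters pointed out in \cite{MNR}. For odd $p$, property (Ab) served only to restrict the simple groups and automorphisms that occur. The inductive picky condition cannot hold for every simple group, as $\mathrm{PSU}_3(q)$ shows.

Finally, the condition $\langle x \rangle \snor \Sub_G(x)$ in Theorem B makes $\Sub_G(x)$ the normalizer of a $p$-subgroup. This was used in Theorem \ref{thm:coprime} and Lemma \ref{lem:normalizes}. We have not proved the subnormalizer conjecture for groups with abelian Sylow subgroups without that condition.

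\end{document}
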